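\documentclass[10pt]{amsart}
\usepackage{amssymb,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\lek}{\trianglelefteq}
\newcommand{\lk}{\vartriangleleft}
\newcommand{\ind}{\downarrow}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A Metric Theory That Lies in a New Class of Keisler's Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
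Keisler extended his ultrapower order from first order theories to metric theories, and asked whether every metric theory is equivalent to a first order theory. We show in ZFC that the answer is no. The counterexample is the theory of the plane, as a discrete rational vector space, with the determinant taken modulo $1$. A single regular ultrafilter over $\omega_1$ saturates all first order theories below this theory, but does not saturate the theory itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Keisler's order compares complete countable theories by how hard it is to saturate their regular ultrapowers. One writes $T\lek U$ when each regular ultrafilter that saturates $U$ also saturates $T$. The order was defined for first order theories in [Ke67]. In [Ke22], Keisler defined it for metric theories and found that its landmarks do not move. There are two stable classes, the random graph $T_{rg}$ is least among unstable theories, $T^*_{feq}$ is least among TP$_2$ theories, and SOP$_2$ implies maximality. In Section 3 of that paper he asked whether the order itself stays the same:
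\begin{center}
\emph{Is every metric theory $\lek$-equivalent to a first order theory?}
\end{center}

We answer this question in the negative. Let $\BT=\BR/\BZ$. Let $\cu M$ be the $\BQ$-vector space $\BR^2$ with the discrete metric and the form
$$\beta(x,y)=x_1y_2-x_2y_1+\BZ\ \in\BT.$$
Formally, $\beta$ is given by the two predicates $(1+\cos2\pi\beta)/2$ and $(1+\sin2\pi\beta)/2$. Let $T_\BT$ be the metric theory of $\cu M$. Our results are the following.

\begin{itemize}
\item[A.] Theorem \ref{t-main}: There is a regular ultrafilter over $\omega_1$ that saturates every first order theory $S\lek T_\BT$, but does not saturate $T_\BT$.
\item[B.] Corollary \ref{c-main}: $T_\BT$ is not $\lek$-equivalent to any first order theory. It lies strictly above $T_{rg}$, and every first order theory below it is simple and low.
\end{itemize}

The proof uses three families of finite configurations: finite unions, combinatorial subspaces, and vector spaces over a prime field $\BF_\ell$. Section \ref{s-uf} attaches ultrafilters to each family. Section \ref{s-T} shows that $T_\BT$ can be saturated by ultrafilters of the second and third kinds, but not of the first.

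We then take a first order theory $S\lek T_\BT$ and suppose that it too has an obstruction of the first kind. Combinatorial subspaces give an amalgamation property of $S$ (Section \ref{s-amalg}). This turns the obstruction into a nonzero compact abelian group (Section \ref{s-group}). Because $S$ is first order and low, each character of the group has finite range (Section \ref{s-finite}). A character of prime order $\ell$ then gives an obstruction of the third kind, which is impossible (Section \ref{s-end}). So the new class arises because the circle is connected.

Several earlier ideas are used. We obtain regular ultrafilters from Boolean algebras by the method of Malliaris and Shelah [MS13], who also built ultrafilters along c.c.c.\ iterations in [MS21]. Ulrich [Ul17] used the openness of non-forking in low theories to prove saturation. Our iteration is a matrix iteration in the sense of Blass and Shelah [BS89]. Inconsistency along generalized indiscernibles was studied as \emph{shearing} in [MS18], for the interpretability order. Section \ref{s-group} is in the tradition of the stabilizer theorem [PSW98] and the group configuration [dPKM06]. The end of Section \ref{s-finite} is modeled on the theorem of Buechler [Bu99] and Shami [Sh00] that Lascar strong types are strong types in low theories. By Chernikov [Ch26], that theorem fails for simple theories in general. We assume no elimination of hyperimaginaries. Simple continuous theories with a circle-valued character appear in Hrushovski's work [Hr19].

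\section{Preliminaries}

\begin{convention}
Theories are complete and have countable vocabularies. For ultrapowers we follow [Ke22]; in particular $a[t]$ is the $t$-th coordinate of $a$. For $s\in\BT$, $|s|$ is the distance from $s$ to $0$. A character of an abelian group is a homomorphism into $\BT$, required to be continuous if the group is compact. For a first order theory we work in a monster model. Tuples may be countably infinite, and countable models are treated as tuples.
\end{convention}

We use the forking calculus of simple theories freely, including Kim's lemma and the independence theorem over models; see [Ki14]. Independence is written $a\ind_Db$. It holds whenever $\tp(a/Db)$ is finitely satisfiable in $D$.

\begin{fact}\label{f-simple}
Let $S$ be simple.
\begin{itemize}
\item[(i)] If $\langle a_i\rangle$ is $D$-indiscernible and $\varphi(x,a_0)$ does not fork over $D$, then $\{\varphi(x,a_i)\}_i$ does not fork over $D$.
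\item[(ii)] When the type of $aD$ is fixed, $a\ind_Db$ is a type-definable condition on $(a,D,b)$.
\item[(iii)] Given $\varphi$ and $k$, for large $h$ there is no tree of instances of $\varphi$, of height and branching $h$, whose branches are consistent and whose sets of siblings are $k$-inconsistent.
\end{itemize}
\end{fact}

A theory is \emph{low} if it is simple and for each $\varphi$ there is a $k$ such that every $k$-consistent indiscernible sequence of instances of $\varphi$ is consistent.

\begin{fact}\label{f-low} (Theorem 2.1 of [Ul17].) Let $S$ be low.
\begin{itemize}
\item[(i)] If $\varphi(x,a)$ does not fork over $D$, there are a finite $c\subseteq D$ and $\Psi\in\tp(a,c)$ such that $\varphi(x,a')$ does not fork over $c'$ whenever $\Psi(a',c')$ holds.
\item[(ii)] For each $\varphi$ there is a $k$ such that $\{\varphi(x,a_i)\}_{i<k}$ is inconsistent whenever each $\varphi(x,a_i)$ forks over $a_{<i}$.
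\end{itemize}
\end{fact}

\begin{lemma}\label{l-L}
Let $S$ be low. For each $\varphi$ there is a number $L(\varphi)$ such that if $\varphi(x,a)$ forks over $D$, then it does not have $L(\varphi)$ realizations independent over $D$.
\end{lemma}

\begin{proof}
Take $k$ as in Fact \ref{f-low}(ii), then $h$ as in Fact \ref{f-simple}(iii), and put $L(\varphi)=h^h$. Suppose $\varphi(x,a)$ forks over $D$ and has independent realizations $x_\eta$, indexed by the branches of the tree. For each node $\nu$ let $X_\nu=\{x_\eta:\eta\supseteq\nu\}$. Choose $a_\nu\equiv_{DX_\nu}a$, independent over $DX_\nu$ from all the $x_\eta$ and all earlier choices. Branches are consistent. Siblings are independent over $D$, so each of their formulas forks over the preceding ones. Hence siblings are $k$-inconsistent, a contradiction.
\end{proof}

\begin{rmk}\label{r-copies}
Let $S$ be low, $M$ a model and $p\in S_x(M)$. Let $\bar p$ be the type over $M$ of finitely many independent realizations $x_j$ of $p$.
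\begin{itemize}
\item[(i)] If $\varphi(x,a)$ forks over $M$, some formula in $\bar p$ implies that fewer than $L(\varphi)$ of the $x_j$ satisfy $\varphi(x_j,a)$. This is Lemma \ref{l-L} and compactness.
\item[(ii)] If $p\cup\{\varphi(x,a)\}$ does not fork over $M$, neither does $\bar p\cup\{\varphi(x_j,a)\}_j$. This is the independence theorem, with $a$ as the variable.
\end{itemize}
\end{rmk}

An ultrafilter $\cu D$ over $\omega_1$ is \emph{flexible} if for each nonstandard $n\in\omega_{\cu D}$ there are $\aleph_1$ sets in $\cu D$ such that each $t$ lies in at most $n[t]$ of them.

\begin{fact}\label{f-MS} (See Section 2 of [MS13].)
\begin{itemize}
\item[(i)] For each complete c.c.c.\ Boolean algebra $\cu B$ of size at most $2^{\aleph_1}$, there is a surjective homomorphism $j\colon\cu P(\omega_1)\to\cu B$ such that $j^{-1}(1)$ is a regular $\aleph_2$-good filter.
\item[(ii)] A regular ultrafilter that saturates a non-simple or non-low first order theory is flexible.
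\end{itemize}
\end{fact}

\begin{fact}\label{f-Ramsey} Given $k\le n$, a finite set of colors, a prime $\ell$ and $\delta>0$, the following hold for large $N$.
\begin{itemize}
\item[(i)] ([GR71]) Color the $k$-element families of disjoint nonempty subsets of $\{1,\dots,N\}$. There are $n$ disjoint nonempty sets such that all the families built from their unions have one color.
\item[(ii)] ([GLR72]) Color the $k$-dimensional subspaces of $\BF_\ell^N$. Within some $n$-dimensional subspace they all have one color.
\item[(iii)] ([FK91]) Each subset of $\{1,2,3\}^N$ of density at least $\delta$ contains an $n$-dimensional combinatorial subspace.
\end{itemize}
\end{fact}

\section{Ultrafilters that avoid small sets}\label{s-uf}

\begin{df}
A \emph{test} is a countable set $V$ with nonempty families $\cu H_1,\cu H_2,\dots$ of finite subsets, such that:
\begin{itemize}
\item The members of $\cu H_n$ have a common size, at least $n$.
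\item Each member of $\cu H_{n+1}$ contains a member of $\cu H_n$.
\item For each $n$ there is an $N$ such that each $2$-coloring of a member of $\cu H_N$ has a monochromatic subset in $\cu H_n$.
\end{itemize}
A set is \emph{$n$-small} if it contains no member of $\cu H_n$, and \emph{small} if it is $n$-small for some $n$.
\end{df}

The small sets form a proper ideal containing the finite sets. Fact \ref{f-Ramsey} gives the following tests.
\begin{itemize}
\item FU: $V$ is the set of nonempty finite subsets of $\omega$. A member of $\cu H_n$ consists of the nonempty unions of $n$ disjoint elements of $V$.
\item HJ: $V=\bigcup_m\{1,2,3\}^m$, and $\cu H_n$ is the family of $n$-dimensional combinatorial subspaces.
\item VS$_\ell$: $V$ is the set of finitely supported vectors over $\BF_\ell$ whose first nonzero coordinate is $1$. The members of $\cu H_n$ are the sets $V\cap W$, where $W$ is an $n$-dimensional subspace.
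\end{itemize}

The next definition lets us treat $T_\BT$ and low first order theories together.

\begin{df}
A \emph{calculus} consists of a first order theory $S_0$, countably many symbols $\psi(y)$ with $y$ finite, and a notion of goodness. A \emph{condition} in a model of $S_0$ is a finite set of expressions $\psi(a)$. We write it as $s(\bar a)$, where the \emph{shape} $s$ lists the symbols. For each $\omega$-tuple $\bar m$, certain conditions are \emph{good over $\bar m$}. We require:
\begin{itemize}
\item The empty condition is good, and subsets of good conditions are good.
\item If $s(\bar a)$ is good over $\bar m$, then $(\bar a,\bar m)$ satisfies a \emph{certificate} for $s$, that is, a formula all of whose realizations are good.
\end{itemize}
The calculus \emph{passes} a test if for each certificate $\Psi$ for a shape $s$, and each $n$, there is an $N$ with this property. Whenever $H\in\cu H_N$ and $\Psi(\bar a_v,\bar m)$ holds for all $v\in H$, there is an $H'\subseteq H$ in $\cu H_n$ such that $\bigcup_{v\in H'}s(\bar a_v)$ is good over $\bar m$.
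\end{df}

By compactness, the certificate for this union can be chosen to depend only on $\Psi$ and $n$. So all these requirements are expressed by sentences of $S_0$. They remain true in forcing extensions, where goodness is defined by the same certificates.

If a calculus passes a test, then the conditions in a model that are good over $\bar m$, ordered by reverse inclusion, form a c.c.c.\ forcing. Indeed, among uncountably many of them, infinitely many share a shape and a certificate, and we can apply the definition with $n=2$.

By Fact \ref{f-low}(i), each low theory has a \emph{forking calculus}. Its symbols are the formulas $\varphi(x,y)$ with $x$ a single variable, and good means non-forking over $\bar m$.

\begin{thm}\label{t-uf}
Fix a test and at most $2^{\aleph_0}$ calculi that pass it. There are a regular ultrafilter $\cu D$ over $\omega_1$ and functions $v_\alpha\colon\omega_1\to V$, for $\alpha<\omega_1$, such that:
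\begin{itemize}
\item[(a)] If $X[t]\subseteq V$ is $n$-small for all $t$, then $\{t:v_\alpha[t]\in X[t]\}\notin\cu D$ for some $\alpha$.
\item[(b)] In the $\cu D$-ultrapower of $V$ with all relations named, $\langle v_\alpha\rangle$ is a nonconstant indiscernible sequence.
\item[(c)] $\cu D$ is not flexible.
\item[(d)] For one of the given calculi, let $\bar m$ and $\psi_i(a_i)$, $i<\omega_1$, come from a $\cu D$-ultrapower of a model of $S_0$. Suppose all finite sets of these expressions are good over $\bar m$. Then there are $C_i\in\cu D$ such that, for each $t$, the set $\{\psi_i(a_i[t]):t\in C_i\}$ is finite and good over $\bar m[t]$.
\end{itemize}
\end{thm}

We need some terminology for the proof. A \emph{filtered algebra} is a complete c.c.c.\ Boolean algebra $\cu B$ that is the union of an increasing chain of complete subalgebras $\cu B_\alpha$, $\alpha<\omega_1$, together with $\cu B_{\alpha+1}$-names $\dot v_\alpha$ for elements of $V$. A filtered algebra $\cu B'$ \emph{extends} $\cu B$ if $\cu B$ is a complete subalgebra of $\cu B'$, the names $\dot v_\alpha$ are the same, $\cu B_\alpha\subseteq\cu B'_\alpha$, and the projection $\cu B'\to\cu B$ maps $\cu B'_\alpha$ into $\cu B_\alpha$.

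A \emph{small join} is an element $\bigvee_{i<k}\bv{\dot v_{\alpha_i}\in\dot X_i}$, where for some $n$ each $\dot X_i$ is a $\cu B_{\alpha_i}$-name for an $n$-small set. After increasing $n$ we may take the $\alpha_i$ distinct. A nonempty small join then has the form
\begin{equation}\label{e-join}
d\vee\bv{\dot v_\alpha\in\dot X},
\end{equation}
where $d\in\cu B_\alpha$ is a shorter small join. An ultrafilter $U$ on $\cu B$ is \emph{Luzin} if it contains no small join. In that case, for each $\cu B_\alpha$-name $\dot Y$ and each $N$,
\begin{equation}\label{e-luzin}
\bv{\dot v_\alpha\in\dot Y}\in U\quad\Rightarrow\quad\bv{\dot Y\text{ is not $N$-small}}\in U.
\end{equation}
A filter containing no small join extends to a Luzin ultrafilter.

\begin{lemma}\label{l-limit}
If $\cu B'$ extends $\cu B$ and $U$ is Luzin on $\cu B$, then no $b\in U$ lies below a small join of $\cu B'$.
\end{lemma}

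\begin{proof}
Take a shortest counterexample. It has the form (\ref{e-join}), with $\dot X$ a name for an $n$-small set. Let $\bv{v\in\dot Y}$ be the largest element of $\cu B$ below $d\vee\bv{v\in\dot X}$. This defines a $\cu B_\alpha$-name, and $b\le\bv{\dot v_\alpha\in\dot Y}$. By (\ref{e-luzin}), $\bv{\dot Y\text{ is not $n$-small}}\in U$. This element lies below $d$, contradicting minimality.
\end{proof}

A \emph{problem} for $(\cu B,U)$ consists of one of the given calculi, symbols $\psi_i$, and a $\cu B$-name for the complete type of a tuple $(\bar m,a_i:i<\omega_1)$. We require that for each finite $u$, the condition $s_u=\{\psi_i(a_i):i\in u\}$ has a certificate whose Boolean value is in $U$. A \emph{solution} is a sequence of elements $c_i\in U$ such that $\bigwedge_{i\in u}c_i\le\bv{s_u\text{ is good}}$ for all finite $u$.

\begin{lemma}\label{l-succ}
Let $U$ be Luzin on $\cu B$, with $|\cu B|\le2^{\aleph_1}$. Each problem for $(\cu B,U)$ has a solution in a Luzin ultrafilter $U'\supseteq U$ on an extension $\cu B'$ of size at most $2^{\aleph_1}$.
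\end{lemma}

\begin{proof}
By the c.c.c., the type of each countable part of the given tuple has a $\cu B_\alpha$-name for some $\alpha$. So we can find an $\alpha_*$ and names for an elementary chain $\langle N_\alpha:\alpha_*\le\alpha<\omega_1\rangle$ with the following properties. In the $\cu B_\alpha$-extension, $N_\alpha$ is an $\aleph_1$-saturated model of $S_0$ of size at most the continuum. The union $N_*$ contains the given tuple, and $\bar m\subseteq N_{\alpha_*}$. Let $Q_\alpha$ and $Q$ be the forcings of conditions in $N_\alpha$ and $N_*$ that are good over $\bar m$.

Failure of goodness is type-definable, so saturation gives:
\begin{itemize}
\item[$(*)$] Let $R\subseteq Q_\alpha$ be a countable set in the $\cu B_\alpha$-extension, and let $\Psi$ be a certificate for $s$. If some $\bar a$ in $N_*$ satisfies $\Psi(\bar a,\bar m)$ and $s(\bar a)$ is incompatible with all members of $R$, then the same is true of some $\bar a$ in $N_\alpha$.
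\end{itemize}
In particular, maximal antichains of $Q_\alpha$ in the $\cu B_\alpha$-extension remain maximal in $Q$. Thus $\cu B_\alpha*\dot Q_\alpha$ embeds completely in $\cu B*\dot Q$. Let $\cu B'_\alpha$ and $\cu B'$ be their completions, and put $\cu B'_\alpha=\cu B_\alpha$ for $\alpha<\alpha_*$. Then $\cu B'$ is a filtered algebra extending $\cu B$. Let $c_i$ be the Boolean value of the statement that $\{\psi_i(a_i)\}$ is in the generic filter on $Q$.

Call $e\in\cu B'$ \emph{covered} if $(b,s(\bar a))\le e$ for some $b\in U$, some name $\bar a$, and some certificate $\Psi$ for $s$ with $b\le\bv{\Psi(\bar a,\bar m)}$. Each element of the filter generated by $U$ and the $c_i$ is covered. So it suffices to show that no small join is covered.

Take a shortest covered small join $e$, with witnesses $b,s,\bar a,\Psi$. If all its indices are below $\alpha_*$, then $e$ is a small join of $\cu B$ and $b\le e$, which is impossible. Otherwise $e$ has the form (\ref{e-join}), with $\alpha\ge\alpha_*$ and $\dot X$ a name for an $n$-small set. In the $\cu B_\alpha$-extension, let $Y$ be the set of $v\in V$ for which there is an $\bar a_v$ in $N_\alpha$ such that $\Psi(\bar a_v,\bar m)$ holds and $s(\bar a_v)$ forces $d\vee\bv{v\in\dot X}$. Apply $(*)$ to a maximal antichain below the complement of that element. We get $b\le\bv{\dot v_\alpha\in\dot Y}$.

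By (\ref{e-luzin}) and the definition of passing, some $b'\in U$ forces that there is an $H'\subseteq Y$ in $\cu H_n$ for which $\bigcup_{v\in H'}s(\bar a_v)$ satisfies a fixed certificate. This union forces $d\vee\bv{H'\subseteq\dot X}=d$. So $d$ is covered, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-uf}]
Start with the Cohen algebra adding independent generic elements $\dot v_\alpha\in V$. Its level $\alpha$ is generated by the $\dot v_\gamma$ with $\gamma<\alpha$. Let $\cu U$ be an ultrafilter over $V$ containing no small set. Define $U$ level by level, extending arbitrarily at limits. An element of level $\alpha+1$ is a family $\langle b_v\rangle_{v\in V}$ from level $\alpha$, and we put it in $U$ when $\{v:b_v\in U\}\in\cu U$. Then $U$ is Luzin, and each increasing tuple of the $\dot v_\alpha$ is distributed according to a tensor power of $\cu U$.

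Now iterate Lemma \ref{l-succ} for $2^{\aleph_1}$ steps. At a limit stage take the completion of the union of the algebras $\cu B^\xi$. It is c.c.c., as in any finite support iteration.

We check that the levels survive. Let $0<a\in\cu B^\xi$, and let $a'$ be its projection to $\cu B^\xi_\alpha$. If $\eta\ge\xi$ and $0<e\le a'$ with $e\in\cu B^\eta_\alpha$, then the projection of $e$ to $\cu B^\xi$ lies in $\cu B^\xi_\alpha$ and below $a'$. So it meets $a$, and hence $e$ meets $a$. Thus $\bigcup_\xi\cu B^\xi_\alpha$ is a regular subalgebra of the union, and we take its completion as level $\alpha$. The result is a filtered algebra extending each $\cu B^\xi$. By Lemma \ref{l-limit}, the union of the ultrafilters extends to a Luzin ultrafilter.

A problem involves only $\aleph_1$ Boolean values, and $2^{\aleph_1}$ has cofinality greater than $\aleph_1$. With the usual bookkeeping, every problem for the final pair $(\cu B,U)$ has a solution. Take $j$ from Fact \ref{f-MS}(i) and let $\cu D=j^{-1}(U)$. Choose $v_\alpha$ with $j\{t:v_\alpha[t]=v\}=\bv{\dot v_\alpha=v}$ for all $v$. Then (b) holds.

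(a): Put $\bv{v\in\dot X}=j\{t:v\in X[t]\}$. For some $\alpha$ this is a $\cu B_\alpha$-name for an $n$-small set. Then $j\{t:v_\alpha[t]\in X[t]\}=\bv{\dot v_\alpha\in\dot X}\notin U$.

(c): Identify $V$ with $\omega$, so that $v_0$ is nonstandard. Suppose each $t$ lies in at most $v_0[t]$ of the sets $C_i\in\cu D$, $i<\omega_1$. For some $k$, uncountably many of the elements $j(C_i)\wedge\bv{\dot v_0=k}$ are nonzero, and any $k+1$ of them have meet $0$. This contradicts the c.c.c.

(d): Applying $j$ to the truth sets of formulas defines a problem. Let $\langle c_i\rangle$ be a solution, with $c_i=j(C'_i)$. Let $Y_u$ be the set of $t$ at which $s_u$ is good. Then $\bigwedge_{i\in u}c_i\le j(Y_u)$. Hence
$$Z_u=\bigcap_{w\subseteq u}\Big(Y_w\cup\big(\omega_1\setminus\bigcap_{i\in w}C'_i\big)\Big)$$
belongs to $j^{-1}(1)$. Let $\langle Z'_u\rangle$ be a multiplicative refinement in this filter, and let $\langle R_i\rangle$ regularize it. Put $C_i=C'_i\cap Z'_{\{i\}}\cap R_i$.
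\end{proof}

\begin{cor}\label{c-uf}
Let $\cu D$ be as in Theorem \ref{t-uf}, and let $S$ be low.
\begin{itemize}
\item[(i)] If the forking calculus of $S$ is one of the given calculi, then $\cu D$ saturates $S$.
\item[(ii)] Suppose $\cu D$ saturates $S$. Let $M$ be a model, $p\in S_x(M)$ with $x$ finite, and suppose $p\cup\{\psi(x,b_v)\}$ does not fork over $M$ for any $v\in V$. Then for each $n$ there is an $H\in\cu H_n$ such that $\{\psi(x,b_v):v\in H\}$ is consistent.
\end{itemize}
\end{cor}

\begin{proof}
(i) By local character, a type over $\aleph_1$ parameters does not fork over some countable $\bar m$. Apply (d) and realize the finite sets coordinatewise.

(ii) Take the ultrapower of a model containing $M$ and the $b_v$. By (b), the elements $b_{v_\alpha}$ form an $M$-indiscernible sequence. By Fact \ref{f-simple}(ii), $\psi(x,b_{v_0})$ does not fork over $M$. So $\{\psi(x,b_{v_\alpha})\}_\alpha$ is consistent, and is realized by some $x$. By (a), the sets $\{v:\psi(x[t],b_v)\}$ are not all $n$-small.
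\end{proof}

\section{The theory $T_\BT$}\label{s-T}

The \emph{character calculus} has for $S_0$ the theory of nonzero $\BQ$-vector spaces. It has a symbol $J(y)$ for each rational open arc $J\subseteq\BT$. A condition $\{J_i(a_i)\}_{i<k}$ is good if some character maps each $a_i$ into $J_i$. The tuple $\bar m$ plays no role.

Let $\Lambda(\bar a)\subseteq\BZ^k$ be the lattice of linear relations of $\bar a$. The values of characters at $\bar a$ form the annihilator of $\Lambda(\bar a)$ in $\BT^k$. The Haar measure $\mu_{\bar a}$ of this group has the indicator of $\Lambda(\bar a)$ as its Fourier transform, so it depends continuously on $\tp(\bar a)$. Thus $\mu_{\bar a}(\prod_iJ_i)$ is a lower semicontinuous function of $\tp(\bar a)$, and it is positive exactly when the condition is good. So good conditions have certificates. Moreover, on each certificate this measure is bounded below by some $\delta>0$.

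\begin{lemma}\label{l-pass}
The character calculus passes HJ, and passes VS$_\ell$ for each prime $\ell$.
\end{lemma}

\begin{proof}
For HJ, a Haar-random character satisfies each $s(\bar a_v)$ with probability at least $\delta$. So some character satisfies a fraction $\delta$ of them, and Fact \ref{f-Ramsey}(iii) applies.

For VS$_\ell$, call a linear embedding of $\BF_\ell^k$ \emph{reduced} if the images of the basis vectors $e_i$ form a reduced row echelon matrix. Reduced embeddings are closed under composition, and each $k$-dimensional subspace is the image of exactly one of them. Suppose passing fails for $\Psi$, $s$ and $n$. By Fact \ref{f-Ramsey}(ii) and compactness, there is a family $\langle\bar a_v\rangle_{v\in V}$ of realizations of $\Psi$ whose type is invariant under reduced embeddings, and such that the union of the $s(\bar a_v)$ over a member of $\cu H_n$ is not good.

We claim that for integer row vectors $\lambda_v$,
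\begin{equation}\label{e-rel}
\sum_v\lambda_v\bar a_v=0\quad\Rightarrow\quad\Big(\sum_v\lambda_v\Big)\bar a_{e_1}=0.
\end{equation}
Say $v$ ranges over $V\cap\BF_\ell^k$. For each linear functional $\phi$ on $\BF_\ell^k$, the map $v\mapsto(v,\phi v)$ is reduced. So $\sum_v\lambda_v\bar a_{(v,\phi v)}=0$. Fix $w$ and $i\in\BF_\ell$, and average over all $\phi$ with $\phi w=i$. For $v\ne w$, the value $\phi v$ is uniformly distributed. Hence $\lambda_w\bar a_{(w,i)}$ does not depend on $i$.

By invariance, $\lambda_w\bar a_{u+iu'}$ does not depend on $i$ whenever $(u,u')$ is in reduced echelon form. Any two vectors of $V$ with the same leading position lie on such a line. So the relation can be rewritten as $\sum_i\lambda'_i\bar a_{e_i}=0$, where $\lambda'_i$ is the sum of the $\lambda_v$ for $v$ with leading position $i$. The sequence $\langle\bar a_{e_i}\rangle$ is indiscernible. Moving one index at a time shows that $\lambda'_i\bar a_{e_j}$ does not depend on $j$. This proves (\ref{e-rel}).

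Let $\chi$ be a character satisfying $s(\bar a_{e_1})$. By (\ref{e-rel}), the rule $\sum\lambda_v\bar a_v\mapsto\chi((\sum\lambda_v)\bar a_{e_1})$ defines a homomorphism. It extends to a character that satisfies every $s(\bar a_v)$, a contradiction.
\end{proof}

\begin{prop}\label{p-T}
Let $\cu D$ be as in Theorem \ref{t-uf}.
\begin{itemize}
\item[(i)] If the character calculus is one of the given calculi, then $\cu D$ saturates $T_\BT$.
\item[(ii)] If the test is FU, then $\cu D$ does not saturate $T_\BT$.
\end{itemize}
\end{prop}

\begin{proof}
The form $\beta$ is nondegenerate, so the characters $\beta(x,\cdot)$ are dense in the dual group of the discrete group $\BR^2$. Thus each good condition in $\cu M$ is satisfied by $\beta(x,\cdot)$ for a nonempty open set of $x\in\BR^2$.

(i) Let $A$ be a subspace of $\cu M_{\cu D}$ of size at most $\aleph_1$, and let $\chi$ be a character of $A$. Apply (d) to the expressions $J(a)$ with $\chi(a)\in J$, and choose $x[t]$ different from the finitely many $a[t]$ involved at $t$. We obtain $x\notin A$ with $\beta(x,\cdot)=\chi$ on $A$.

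We have $\beta(qx,a)=\beta(x,qa)$ and $\beta(qx,q'x)=0$ for rational $q,q'$. So $\chi$ determines the structure $A+\BQ x$ over $A$. Hence the isomorphisms between countable subspaces of $\cu M_{\cu D}$ form a back-and-forth system. As $\cu M_{\cu D}$ is $\aleph_1$-saturated, the type over $A$ of an element outside $A$ is determined by its character. So every type over $A$ is realized.

(ii) Let $e_i\in\BR^2$, $i<\omega$, be linearly independent over $\BQ$, and put $b_w=\sum_{i\in w}e_i$. By (b), the $b_{v_\alpha}$ form a nonconstant indiscernible sequence, so they are linearly independent. Hence the conditions $\beta(x,b_{v_\alpha})=1/2$ are finitely satisfiable in $\cu M_{\cu D}$. For any $x$, the sets $\{w:|\beta(x[t],b_w)-1/2|<1/6\}$ are $2$-small. By (a), the conditions have no common solution.
\end{proof}

\section{Families indexed by sets}\label{s-sets}

\begin{convention}
From now on, $S$ is a first order theory with $S\lek T_\BT$.
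\end{convention}

By Lemma \ref{l-pass} and Proposition \ref{p-T}, $S$ is saturated by ultrafilters as in Theorem \ref{t-uf} for HJ and for each VS$_\ell$. These are not flexible, so $S$ is low by Fact \ref{f-MS}(ii). The conclusion of Corollary \ref{c-uf}(ii) therefore holds in $S$ for HJ and for each VS$_\ell$. Our goal is the following.

\begin{thm}\label{t-FU}
The forking calculus of $S$ passes FU.
\end{thm}

Suppose not. We will reach a contradiction in Section \ref{s-end}. Add Skolem functions to $S$. They are used only to form hulls; forking always refers to the original vocabulary.

Consider subsets of the ordinal $\omega^2$. The \emph{column} of a tuple $(E_1,\dots,E_k)$ at a point $\xi$ is the set of $i$ with $\xi\in E_i$. The \emph{pattern} of the tuple is the list of its nonempty columns in order of first occurrence. By Facts \ref{f-Ramsey}(i) and \ref{f-low}(i) and compactness, there are $n$, a formula $\varphi$, a finite tuple $c$, and tuples $a_E$ for $\emptyset\ne E\subseteq\omega^2$ such that:
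\begin{itemize}
\item The type of $(a_{E_1},\dots,a_{E_k})$ over $c$, in the expanded vocabulary, depends only on the pattern of $(E_1,\dots,E_k)$.
\item $\varphi(x,a_E)$ does not fork over $c$.
\item If $F_1,\dots,F_n$ are disjoint and nonempty, then the set of all $\varphi(x,a_F)$, for $F$ a nonempty union of the $F_i$, forks over $c$.
\end{itemize}

The \emph{hull} of a ring of sets is the Skolem hull of $c$ and the $a_E$ with $E$ in the ring. An element of a hull is a term in finitely many generators of the ring. Substituting other sets for the generators preserves types, provided the pattern is preserved.

Put $\delta=\omega\cdot(n+1)$ and $\Omega=[\omega\cdot n,\delta)$. A \emph{base} is the hull $M$ of a ring generated by the finite subsets of $\delta$ and finitely many further subsets of $\delta$. We require that infinitely many points of $\Omega$ lie in none of the further sets, and call these points \emph{free}. A finite list of sets is \emph{admissible} if they are disjoint infinite sets of free points, leaving infinitely many free points over. We write $M_{E,E',\dots}$ for the hull obtained by adding $E,E',\dots$ to the ring, and $+$ for disjoint union.

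To \emph{truncate} a set is to replace it by its intersection with $[0,\xi)$, for large $\xi\in\Omega$. For an admissible set, the result lies in the ring of $M$. Truncation preserves a given pattern as long as it creates no new nonempty column.

For admissible $A,B,C$, we call $A$, $B$, $C$, $A+B$, $B+C$, $A+B+C$ the six \emph{points}. They lie on four \emph{lines}:
\begin{align*}
P_1&=\{A,B,A+B\},&P_2&=\{A+B,C,A+B+C\},\\
P_3&=\{A,B+C,A+B+C\},&P_4&=\{B,C,B+C\}.
\end{align*}
Any two lines meet in one point, and each point is on two lines. For a line $P$, the model $M_P$ is generated by any two of its points.

\begin{lemma}\label{l-ind}
\begin{itemize}
\item[(i)] If $Q,Q'$ are distinct points of a line, then $M_Q\ind_MM_{Q'}$.
\item[(ii)] If lines $P,P'$ meet in $Q$, then $M_P\ind_{M_Q}M_{P'}$.
\item[(iii)] If $Q\notin P$, then $M_Q\ind_MM_P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each line has the form $\{E,E',E+E'\}$. Truncating $E$, while keeping $E'$ or $E+E'$ fixed, shows that $M_E$ is finitely satisfiable in $M$ over $M_{E'}$ and over $M_{E+E'}$.

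(ii) Write one of the two models as $M_{Q,E}$ with $E\in\{A,B,C\}$, and truncate $E$ while keeping the other line fixed. Use $E=C$ for $(P_2,P_1)$. Use $E=B$ for $(P_1,P_3)$ and $(P_4,P_2)$. Use $E=A$ for $(P_1,P_4)$, $(P_3,P_4)$ and $(P_3,P_2)$.

(iii) follows from (i), (ii) and transitivity.
\end{proof}

Given $p\in S_x(M)$, let $K_E$ be the compact space of non-forking extensions of $p$ to $M_E$. For a line $P$, let $Z_P$ be the closed set of triples of such types, one for each point of $P$, that have a common non-forking extension to $M_P$. By the independence theorem, any two entries can be completed to a member of $Z_P$.

\begin{prop}\label{p-nontriv}
There are a base $M$, an admissible pair $A,B$, and a type $p$ over $M$ such that $Z_{P_1}\ne K_A\times K_B\times K_{A+B}$.
\end{prop}

\begin{proof}
Suppose not. Let $\Omega_i=[\omega\cdot(i-1),\omega\cdot i)$ for $1\le i\le n$, and let $M$ be the base with these as its further sets. Let $A_1,\dots,A_n$ be admissible. For nonempty $I\subseteq\{1,\dots,n\}$ put $A_I=\bigcup_{i\in I}A_i$ and $F_I=\bigcup_{i\in I}(\Omega_i\cup A_i)$. By Fact \ref{f-simple}(i), there is an $x\ind_cM$ satisfying every $\varphi(x,a_{\Omega_i})$. Let $p=\tp(x/M)$.

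We first show that $p\cup\{\varphi(x,a_{F_I})\}$ does not fork over $M$. Let $i=\min I$. The nonempty initial segments of $F_I$ index an indiscernible sequence. Let $M_0$ be the hull of the finite segments and $M_1$ the hull of the proper segments, so $M_0\subseteq M_1\subseteq M$. By indiscernibility, $a_{F_I}\equiv_{M_0}a_{\Omega_i}$, and $M_1$ is finitely satisfiable in $M_0$ over $a_{F_I}$. By truncation, $a_{F_I}$ is finitely satisfiable in $M_1$ over $M$. Thus $a_{F_I}\ind_{M_0}M$, and the independence theorem over $M_0$ gives the assertion. Choose $k_I\in K_{A_I}$ containing $\varphi(x,a_{F_I})$.

Next we show by induction on $j$, for all admissible lists and all choices of the $k_I$, that each non-forking extension $q$ of $p$ to $M_{A_1,\dots,A_{j-1}}$ has a non-forking extension to $M_{A_1,\dots,A_j}$ containing all $k_I$ with $\max I=j$. This is trivial for $j=1$. For $j\ge2$, let $N=M_{A_1,\dots,A_{j-2}}$, which is again a base. By induction, $q|N$ extends to $N_{A_j}$ so as to contain the relevant $k_I$ with $j-1\notin I$. It also extends to $N_{A_{j-1}+A_j}$ so as to contain those with $j-1\in I$. By our supposition for the base $N$, these two extensions and $q$ can be amalgamated.

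So the $k_I$ have a common extension that does not fork over $M$, and hence not over $c$. This contradicts the choice of the family $\langle a_E\rangle$.
\end{proof}

Fix such $M,A,B$, and choose $C$ so that $A,B,C$ is admissible. From now on, independence is over $M$ unless another set is indicated.

It will help to have $x$ enumerate a model. Add variables $x_i$ to $x$, and impose the conditions $\exists y\,\rho_i(x_{<i},y)\to\rho_i(x_{<i},x_i)$, where the $\rho_i$ list all formulas over $M$. A tuple satisfying these conditions is a \emph{Henkin tuple}. It enumerates a model containing $M$. A finite initial segment satisfying its own conditions extends to a Henkin tuple, inside $M$ if it lies in $M$. Extend the type in Proposition \ref{p-nontriv} to the type $p_0$ of a Henkin tuple. By the extension property, the proposition still holds for $p_0$.

\section{Amalgamation over three lines}\label{s-amalg}

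Let $N_1,N_2,N_3$ be models containing a model $N_0$ and pairwise independent over it. Let $N_{ij}\supseteq N_i\cup N_j$ be models, called \emph{faces}. A \emph{gluing} is a triple of elementary maps on the faces that fix $N_0$ and agree on each $N_i$. The union of the three maps need not be elementary.

\begin{lemma}\label{l-glue}
Let $X\supseteq N_0$ be a model, and let $\iota_{ij}$ be elementary maps on the faces, fixing $N_0$, with $X\ind_{N_0}\iota_{ij}N_{ij}$. Suppose the two images of each $N_i$ have the same type over $X$. After composing each map with an automorphism over $X$, we obtain a gluing $\iota$ such that $X$ is independent over $N_0$ from its whole image, and $\iota N_{13}\ind_{\iota N_3}\iota N_{23}$.
\end{lemma}

\begin{proof}
Keep $\iota_{12}$, and suppress $\iota$ from the notation. We have $N_1\ind_XN_2$. By the independence theorem over $X$, place $N_3$ with the prescribed types over $XN_1$ and $XN_2$, and with $N_3\ind_XN_{12}$. Then $X,N_{12},N_3$ are independent over $N_0$. Place $N_{13}$ independently from the rest over $XN_1N_3$, and then $N_{23}$ independently from the rest over $XN_2N_3$. Since $X\ind_{N_0}N_{i3}$, we get
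$$N_{13}\ind_{N_1N_3}XN_{12},\qquad N_{23}\ind_{N_2N_3}XN_{12}N_{13}.$$
Both conclusions follow by transitivity.
\end{proof}

\begin{prop}\label{p-amalg}
Let $p$ be the type over $M$ of a Henkin tuple. Suppose that for three of the lines $P$ we are given non-forking extensions of $p$ to $M_P$, and that they agree at the points of intersection. Then they have a common non-forking extension.
\end{prop}

\begin{proof}
Up to exchanging $A$ and $C$, the lines are $P_1,P_2,P_3$ or $P_1,P_2,P_4$. In these two cases put, respectively,
$$(u,v,z)=(A+B,\ A+B+C,\ A)\qquad\text{or}\qquad(u,v,z)=(B,\ A+B,\ C).$$
The three models are $M_{u,v}$, $M_{u,z}$ and $M_{v,z}$, and $u\subseteq v$. Let $Y$ be the infinite set of free points outside $z$ whose membership in $u$ and $v$ is the same as that of the points of $z$.

Suppose the conclusion fails. Then there are formulas in the three types whose conjunction forks over $M$. By Lemma \ref{l-glue}, their images under some gluing have a non-forking conjunction. Use Remark \ref{r-copies} to replace the variable by finitely many independent copies. We get a type $p_1$ over $M$ in a finite tuple $x$, and formulas $\varphi_i(x,b_i)$ with $b_0\in M_{u,v}$, $b_1\in M_{u,z}$, $b_2\in M_{v,z}$, such that:
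\begin{itemize}
\item[(1)] $\{\varphi_i(x,b_i)\}_{i<3}$ is inconsistent.
\item[(2)] For some gluing $\iota$, there is an $x\models p_1$ that is independent from the image of $\iota$ and satisfies each $\varphi_i(x,\iota b_i)$.
\end{itemize}
We will use these formulas to violate Corollary \ref{c-uf}(ii) for HJ.

Fix $m$. Let $\Sigma=[\delta,\delta+\omega\cdot(m+1))$. For $1\le k\le m$ put $\sigma_k=\delta+\omega\cdot k$ and $z_k=z\cup\{\sigma_k\}$. In the first case add $\Sigma$ to both $u$ and $v$. In either case, the points of $\Sigma$ now have the same membership in $u$ and $v$ as the points of $Y$. Over the ring of $M$, each $(u,v,z_k)$ has the pattern of the original triple. So (1) and (2) hold for it, with corresponding parameters $b_0,b_1^k,b_2^k$, where $b_0$ does not depend on $k$.

Let $N$ be the hull obtained from $M$ by adding $z$ and the finite subsets of $\Sigma$. Define $N^k$ in the same way using $\Sigma\setminus\{\sigma_k\}$. Thus $N$ is generated by $N^k$ and $z_k$.

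The models $N^k_u$, $N^k_v$, $N$ are pairwise independent over $N^k$. Indeed, $N$ is finitely satisfiable in $N^k$ over $N^k_{u,v}$, by moving $\sigma_k$ slightly down in $\Sigma$. Also $N^k_u$ is finitely satisfiable in $N^k$ over $N^k_v$, by deleting all but a large finite part of $u\setminus z$ from $u$. We take $N^k_{u,v}$, $N_u$, $N_v$ as faces.

\medskip\noindent\textbf{Claim.} \emph{There is a gluing $\iota_k$ of these faces that fixes $N$, such that $\iota_kN_u\ind_N\iota_kN_v$ and
$$p_1\cup\{\varphi_0(x,\iota_kb_0),\ \varphi_1(x,\iota_kb^k_1),\ \varphi_2(x,\iota_kb^k_2)\}$$
does not fork over $M$.}

\medskip
Finitely many elements of the faces involve only finitely many points of $\Sigma\setminus\{\sigma_k\}$. Make the following substitution, keeping $u$, $v$, $z_k$ and the sets of $M$ fixed. Truncate $z$ at a large $\xi$. Replace the finitely many points by large points of $Y$, in the same order, sending those below $\sigma_k$ below $\xi$ and the others above $\min(z\setminus\xi)$. The pattern is preserved, with $z\setminus\xi$ taking over the column of $\sigma_k$.

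This substitution sends the chosen elements of $N^k$, $N^k_u$, $N^k_v$, $N$ into $M$, $M_u$, $M_v$, $M_{z_k}$, respectively. It sends those of the faces into $M_{u,v}$, $M_{u,z_k}$, $M_{v,z_k}$, and it fixes $b_0,b_1^k,b_2^k$. Compose it with the gluing from (2). By compactness and Fact \ref{f-simple}(ii), we obtain a gluing of the new faces, and an $x\models p_1$ that satisfies the three formulas and is independent from the image of each face separately.

Choose a model $X\supseteq xN^k$ independent from the images over $xN^k$, and apply Lemma \ref{l-glue} with $N_0=N^k$ and $N_3=N$. An automorphism over $M$ makes the new gluing fix $N$. This proves the claim.

\medskip
If $l\ne k$, then $b_0,b_1^l,b_2^l$ all lie in the face $N^k_{u,v}$. So their images under $\iota_k$ still satisfy (1).

Now fix a word length $m'$, take $m=2^{m'}$, and identify the indices $k$ with the subsets of $\{1,\dots,m'\}$. For each subset $J$ choose a copy $V_J$ of $N_v$ over $N$, these copies being independent over $N$. By the independence theorem, for each subset $I$ there is a copy $U_I$ of $N_u$ over $N$ with the following property. If $J$ is disjoint from $I$, and $k$ is the complement of $I\cup J$, then
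$$U_IV_J\equiv_N\iota_kN_u\,\iota_kN_v.$$
Choose $b_0(I,J)$ corresponding to $\iota_kb_0$. Let $b_1^l(I)\in U_I$ and $b_2^l(J)\in V_J$ be the copies of $b_1^l$ and $b_2^l$.

To the word whose letters $1,2,3$ occupy the positions $I,J,k$, assign the formula
$$\varphi_0(x,b_0(I,J))\wedge\varphi_1(x,b_1^k(I))\wedge\varphi_2(x,b_2^k(J)).$$
Together with $p_1$, it does not fork over $M$. Consider a combinatorial line whose constant letters occupy $I,J,l$ and whose variable occupies $D\ne\emptyset$. Its three words contribute $\varphi_2(x,b_2^l(J))$, $\varphi_1(x,b_1^l(I))$ and $\varphi_0(x,b_0(I,J))$. These are inconsistent, since $l$ differs from the complement $l\cup D$ of $I\cup J$. Doing this for every $m'$ contradicts Corollary \ref{c-uf}(ii).
\end{proof}

\section{A compact group}\label{s-group}

\begin{lemma}\label{l-group}
Let $p$ be the type over $M$ of a Henkin tuple. There are a compact abelian group $\Gamma_p$ and continuous surjections $K_Q\to\Gamma_p$, one for each point $Q$, such that for each line $P=\{E,E',E+E'\}$, the set $Z_P$ is the full preimage of the graph of addition.
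\end{lemma}

\begin{proof}
Choose a type in $K_Q$ for each of the six points. Proposition \ref{p-amalg} shows that if these types satisfy three of the relations $Z_P$, then they satisfy the fourth.

Let $P,P'$ be the lines through $Q$. Suppose $k,k'\in K_Q$ complete the same pair of types to a member of $Z_P$. Take any pair that $k$ completes to a member of $Z_{P'}$. Choose a type at the sixth point so that one of the two remaining lines is satisfied. Then the other is satisfied too. Replacing $k$ by $k'$ leaves three lines satisfied, so $k'$ also completes the chosen pair on $P'$.

By symmetry, sharing one pair on either line is the same as sharing all pairs on both. This defines a closed equivalence relation on each $K_Q$. On the quotients, $Z_{P_i}$ is the preimage of the graph of a continuous operation $m_i$ that is bijective in each variable. These operations satisfy
$$m_2(m_1(a,b),c)=m_3(a,m_4(b,c)).$$

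Restrict one non-forking type over $M_{A,B,C}$ to get a base point $0$ in each quotient. Identify each quotient with the one at $A+B+C$ by multiplying by base points, using $m_1$ and $m_2$, and using $m_3$ for $B+C$. Setting $a=0$, then $b=0$, then $c=0$ in the displayed identity gives $m_2=m_4$, $m_2=m_3$ and $m_1=m_3$. So we have a single continuous group operation on a compact Hausdorff space, and hence a compact group.

Repeat the argument for the triple $(B,A,C)$. It shares the lines $P_1$ and $P_2$ with $(A,B,C)$, so it has the same quotients and identifications at their points. It gives $m_1(b,a)=m_2(a,b)$, so the group is abelian.
\end{proof}

By Proposition \ref{p-nontriv}, $\Gamma_{p_0}\ne0$.

A \emph{copy} of a model will mean a realization of its type over $M$. Let $x$ be a Henkin tuple of type $p$. A copy $y$ of $M_Q$ that is independent from $x$ determines a type in $K_Q$, and so an element $[y]_x\in\Gamma_p$. We need this element even when $y$ depends on $x$.

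\begin{lemma}\label{l-all}
The definition of $[y]_x$ extends to all copies $y$ of the models $M_Q$, in such a way that the three points of any copy of a line satisfy the additive equation of that line.
\end{lemma}

\begin{proof}
Let $P,P'$ be the lines through $Q$. Extend $y$ to a copy $\Pi$ of $M_P$ with $\Pi\ind_yx$. By Lemma \ref{l-ind}(i), each of its other two points is independent from $x$. Define the \emph{value} of $\Pi$ by solving the equation of $P$ for the missing entry. Do the same for $P'$.

Suppose a copy of $M_{A,B,C}$ containing $y$ is independent from $x$ over $y$. By Lemma \ref{l-ind}(iii), the two lines that miss $Q$ are independent from $x$, so they satisfy their equations. Hence its copies of $M_P$ and $M_{P'}$ have the same value.

Now let $\Pi_1,\Pi_2$ be copies of $M_P$ containing $y$, with $\Pi_1,\Pi_2,x$ independent over $y$. By Lemma \ref{l-ind}(ii) and the independence theorem over $y$, there is one copy $\Pi'$ of $M_{P'}$ such that each pair $\Pi_i\Pi'$ extends to a copy of $M_{A,B,C}$. Take all this independent from $x$ over $\Pi_1\Pi_2$. Then $\Pi_1$ and $\Pi_2$ both have the value of $\Pi'$. Any two choices of $\Pi$ can be compared with a third in this way. So the value depends only on $x$ and $y$, and we call it $[y]_x$. It agrees with the earlier definition when $y\ind x$.

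Finally, extend a given copy of a line to a copy of $M_{A,B,C}$ that is independent from $x$ over it. By Lemma \ref{l-ind}(ii), the other three lines satisfy their equations by definition. These imply the equation of the given line.
\end{proof}

Let $r=\tp(M_B/M)$.

\begin{prop}\label{p-chi}
Let $\gamma$ be a character of $\Gamma_{p_0}$. There are a formula $\theta\in p_0$ and a function $\chi_x(b,b')\in\BT$, defined for $b,b'\models r$ and for $x$ in the set $X$ of Henkin tuples satisfying $\theta$, such that:
\begin{itemize}
\item[(a)] $\chi_x(b,b')$ is a continuous function of $\tp(x,b,b'/M)$, and
$\chi_x(b,b')+\chi_x(b',b'')=\chi_x(b,b'')$.
\item[(b)] $\chi_x=0$ when $x\subseteq M$.
\item[(c)] For independent $b_1,b_2\models r$ there are $b_3,b_4\models r$ such that any three of the four are independent, and $\chi_x(b_1,b_2)=\chi_x(b_3,b_4)$ for all $x\in X$.
\item[(d)] If $x\models p_0$, then $\chi_x(b,b')=\gamma([b']_x-[b]_x)$.
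\end{itemize}
\end{prop}

\begin{proof}
Let $\eta=1/1000$. For $p_0$, the character $\gamma$ gives continuous functions on $K_A$, $K_B$ and $K_{A+B}$. Approximate them within $\eta$ by finite-valued $M$-definable functions $f,g,h$. By Fact \ref{f-simple}(ii) and compactness, there is a $\theta\in p_0$ such that $|f+g-h|\le3\eta$ on $Z_{P_1}$ for the type $p$ of every $x\in X$.

Fix such a $p$. Then $g$ varies by at most $6\eta$ on each fiber of $K_B\to\Gamma_p$. Evaluate $g$ at chosen representatives of the fibers and subtract the value at $0$. This gives $G\colon\Gamma_p\to\BT$, and four instances of the inequality give
$$|G(s)+G(t)-G(s+t)|\le12\eta.$$
We apply the standard argument for Ulam stability. The defect lifts to a real $2$-cocycle bounded by $12\eta$. Averaging its second argument with an invariant mean writes it as the coboundary of a function bounded by $12\eta$. Subtracting that function from $G$ gives a homomorphism $\gamma_p\colon\Gamma_p\to\BT$. For $b,b'$ each independent from $x$, we have
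\begin{equation}\label{e-ulam}
|g(x,b')-g(x,b)-\gamma_p([b']_x-[b]_x)|\le36\eta<1/10.
\end{equation}
Every nonzero element of $\BT$ has a multiple of size at least $1/3$, so $\gamma_{p_0}=\gamma$.

Define $\chi_x(b,b')=\gamma_p([b']_x-[b]_x)$. This gives (d) and the identity in (a). It also gives (b), since $\Gamma_p=0$ when $p$ is realized in $M$.

For continuity we show that the graph is closed. By (\ref{e-ulam}), $\chi_x(b,b')=t$ if and only if for each $k\ge1$ there are $b_0,b_1\models r$, each independent from $x$, such that
$$[b_1]_x-[b_0]_x=k([b']_x-[b]_x),\qquad|g(x,b_1)-g(x,b_0)-kt|\le1/10.$$
The equation on the left is type-definable in $(x,b,b',b_0,b_1)$. Indeed, by Lemmas \ref{l-group} and \ref{l-all}, it asserts that there are finitely many copies of $M_{P_1}$, each independent from $x$ over $M$ or over $b$ or $b'$, in which specified points have equal types over $x$. So Fact \ref{f-simple}(ii) applies.

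For (c), use the independence theorem to find a copy $y\ind b_1b_2$ of $M_C$ such that each $(b_i,y)$ extends to a copy $(b_i,y,d_i)$ of the line $P_4$. Take these two copies independent over $y$. Each of $b_1,d_1$ is then independent from $yb_2d_2$, and symmetrically. So any three of $b_1,b_2,d_1,d_2$ are independent. By Lemma \ref{l-all}, $[d_2]_x-[d_1]_x=[b_2]_x-[b_1]_x$ for all $x$. Repeat the construction in the opposite direction, passing from $(d_1,d_2)$ to a pair $(b_3,b_4)$ of copies of $M_B$, with $b_3b_4\ind_{d_1d_2}b_1b_2$. Transitivity gives (c).
\end{proof}

\section{Characters have finite range}\label{s-finite}

Fix $\gamma$, and let $X$ and $\chi$ be as in Proposition \ref{p-chi}. We regard $\chi(b,b')$ as a function on $X$, and put $\|g\|=\sup_{x\in X}|g(x)|$. The projections of $X$ to long finite initial segments are definable, so a quantifier over $X$ applied to a formula gives a formula. This is why we had to work with a neighborhood of $p_0$.

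For an $8$-tuple $e=(b_1,b_1',\dots,b_4,b_4')$ of realizations of $r$, put $g_e=\sum_j\chi(b_j,b_j')$. By (a) and (b),
\begin{equation}\label{e-coheir}
g_e(x)=0\quad\text{whenever $\tp(x/Me)$ is finitely satisfiable in $M$.}
\end{equation}

\begin{lemma}\label{l-sums}
Let $t_1,\dots,t_m$ be independent $8$-tuples, in each of which the four pairs $(b_j,b_j')$ are independent pairs. Then each signed sum of the $g_{t_i}$ equals $g_e$ for some $8$-tuple $e$.
\end{lemma}

\begin{proof}
Say that a function on $X$, invariant over $Ms$, is \emph{movable over $s$} if it equals $\chi(b,b')$ for some $b,b'$ each independent from $s$. By (c), $\pm\chi(b_j,b_j')$ is movable over $b_jb_j'$.

Suppose $g_1,g_2$ are movable over independent tuples $s_1,s_2$. The independence theorem gives a $b'\ind s_1s_2$ that can serve both as the second entry for $g_1$ and as the first entry for $g_2$. Choose $b\ind_{s_1b'}s_2$ with $\chi(b,b')=g_1$, and $b''\ind_{s_2b'}s_1$ with $\chi(b',b'')=g_2$. Then $b$ and $b''$ are each independent from $s_1s_2$. So $g_1+g_2=\chi(b,b'')$ is movable over $s_1s_2$. Apply this to each of the four summands separately.
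\end{proof}

\begin{lemma}\label{l-gap}
There is an $\varepsilon$ with $0<\varepsilon<1/10$ such that for all $b_1,\dots,b_4\models r$,
$$\|\chi(b_1,b_2)-\chi(b_3,b_4)\|\le\varepsilon\quad\Rightarrow\quad\chi(b_1,b_2)=\chi(b_3,b_4).$$
\end{lemma}

\begin{proof}
Let $\tilde g$ be a finite-valued definable function within $1/1000$ of $g_e(x)$. Let $\rho(y,e)$ be the formula
$$(\forall x\in X)\ |\tilde g_y(x)-\tilde g_e(x)|\le1/100.$$
Put $L=L(\rho)$ and $\varepsilon=1/(200L)$.

Suppose $g=\chi(b_1,b_2)-\chi(b_3,b_4)$ has $0<\|g\|\le\varepsilon$. Inserting a $b_0$ independent from $b_1,\dots,b_4$, we can write $g=g_t$ with $t$ as in Lemma \ref{l-sums}. Take $x\in X$ with $|g(x)|=\kappa>0$. Let $\langle x_it_i\rangle_{i<\omega}$ be an indiscernible coheir sequence in $\tp(xt/M)$, and write $g_i=g_{t_i}$.

\medskip\noindent\emph{Case 1: some signed sum $g_e=\sum_{i\in I}\pm g_i$ has norm greater than $1/10$.}

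Take $x'\in X$ witnessing this, and a coheir sequence of copies of $x'e$. By (\ref{e-coheir}), the corresponding copies of $g_e$ are pairwise at distance greater than $1/10$. So $\rho(y,e)$ divides over $M$.

For $I'\subseteq I$, write $M(I')=M\cup\{t_i:i\in I'\}$. If $|I\setminus I'|\le L$, the partial sum over $I'$ is within $1/200$ of $g_e$. By Lemma \ref{l-sums} it equals some $g_{e'}$, and we may take $e'\ind_{M(I')}e$. Thus $\rho(y,e)$ does not fork over $M(I')$.

Let $I'$ be maximal such that $\rho(y,e)$ forks over $M(I')$. Then $|I\setminus I'|>L$. For each $i\in I\setminus I'$, choose a realization $y_i$ of $\rho(y,e)$ that is independent over $M(I'\cup\{i\})$ from all the $t_j$ and the earlier choices. The $t_i$ are independent, so the $y_i$ are independent over $M(I')$. This contradicts Lemma \ref{l-L}.

\medskip\noindent\emph{Case 2: every signed sum has norm at most $1/10$.}

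Each term has size at most $\varepsilon$, so the partial sums cannot jump over the arc $(1/10,9/10)$. Hence $\sum_i|g_i(x')|\le1/10$ for every $x'\in X$. For $j<i$ we have $g_j(x_i)=0$ by (\ref{e-coheir}). For $j>i$, the value $g_j(x_i)$ does not depend on $j$, so it is $0$ as well.

For finite $I$, choose $e_I$ with $g_{e_I}=\sum_{i\in I}g_i$. There is a formula $\psi(x,e)$, on a finite projection of $X$, that holds when $|g_e(x)|\ge\kappa$ and implies $|g_e(x)|>\kappa/2$. Then $\psi(x_i,e_I)$ holds for $i\in I$. On the other hand, if $k\kappa>1/5$, then any $k$ disjoint sets $I$ give inconsistent formulas. Trees of nested finite sets now contradict Fact \ref{f-simple}(iii).
\end{proof}

\begin{prop}\label{p-finite}
The character $\gamma$ has finite range.
\end{prop}

\begin{proof}
Let $\tilde\chi$ be a finite-valued definable function within $\varepsilon/10$ of $\chi$. It involves only a finite part of a realization of $r$, and we do not distinguish this part in the notation. Define $(b_1,b_2)\sim(b_3,b_4)$ by the formula
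$$(\forall x\in X)\ |\tilde\chi_x(b_1,b_2)-\tilde\chi_x(b_3,b_4)|\le\varepsilon/2.$$
By Lemma \ref{l-gap}, on realizations of $r$ this says exactly that $\chi(b_1,b_2)=\chi(b_3,b_4)$. By compactness there is a formula $Y\in r$ such that $\sim$ is an equivalence relation on $Y^2$, and on $Y$ we have
\begin{equation}\label{e-par}
(b,z)\sim(b',z')\quad\Leftrightarrow\quad(b,b')\sim(z,z').
\end{equation}
Write $\langle b,z\rangle$ for the class of $(b,z)$. It is an imaginary. Forking of a formula on imaginaries is the same as forking of its pullback, so Fact \ref{f-low} applies to such formulas.

For independent $b,z\models r$, part (c) shows that $\langle b,z\rangle$ is independent from $b$, and also from $z$. By transitivity, for any set $D$,
\begin{equation}\label{e-generic}
z\ind bD\ \Rightarrow\ \langle b,z\rangle\ind bD,\qquad b\ind zD\ \Rightarrow\ \langle b,z\rangle\ind zD.
\end{equation}

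Fix $x\models p_0$, enumerating a model $M'$. Let $K$ be the compact metrizable space of non-forking extensions of $r$ to $M'$. Define $F\colon K\to\BT$ by $F(\tp(b/M'))=\gamma([b]_x)$. This is continuous and has the same range as $\gamma$.

Fix $k_0\in K$. By (d) and compactness there is a $\phi(z)\in k_0$ that implies $Y(z)$, and such that $\phi(z)\wedge\phi(z')$ implies $|\tilde\chi_x(z,z')|\le\varepsilon/10$. Let $\psi(w,b)$ be the formula
$$\exists z\,(\phi(z)\wedge w=\langle b,z\rangle).$$
Say that $R(k,k')$ holds if $\psi(w,b)\wedge\psi(w,b')$ does not fork over $M'$, where $b\models k$, $b'\models k'$ and $b\ind_{M'}b'$. By the independence theorem, this does not depend on the choice of $b,b'$. We check four properties of $R$.

\medskip
\emph{(1) $R$ is nonempty, and $R(k,k')$ implies $|F(k')-F(k)|\le\varepsilon$.}

Take $z\models k_0$ with $z\ind_{M'}b$. By (\ref{e-generic}), $\psi(w,b)$ does not fork over $M'$. So $R(k,k)$ holds for all $k$. If $R(k,k')$ holds, then (\ref{e-par}) gives $(b,b')\sim(z,z')$ for some $z,z'$ satisfying $\phi$. Hence $|\chi_x(b,b')|\le\varepsilon$.

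\medskip
\emph{(2) $R$ is closed.}

By Kim's lemma, $R(k,k')$ says that there is an $M'$-indiscernible sequence of pairs $b_ib_i'$ realizing $k$ and $k'$, such that $M',b_0,b_0',b_1,\dots$ are independent and the set of all $\psi(w,b_i)\wedge\psi(w,b_i')$ is consistent. All the entries realize $r$, so this is type-definable by Fact \ref{f-simple}(ii).

\medskip
\emph{(3) For each $k'$, the set $\{k:R(k,k')\}$ is open.}

Fix $b'\models k'$. The set of $b\models r$ such that $b\ind M'b'$ and $\psi(w,b)\wedge\psi(w,b')$ forks over $M'$ is type-definable, by Facts \ref{f-simple}(ii) and \ref{f-low}(i). Its image in $K$ is the complement of the given set.

\medskip
\emph{(4) If $R(k,k')$ and $k_1\in K$, there is a $k_1'$ with $R(k_1,k_1')$ and $F(k_1')-F(k_1)=F(k')-F(k)$.}

Take $b,b'$ as in the definition of $R$. By (c) there are $d,d'\models r$ with $(b,b')\sim(d,d')$, any three of the four being independent. By the independence theorem over $M$ and extension, we may arrange that $d\models k_1$ and $M'\ind bb'dd'$. Let $k_1'=\tp(d'/M')$. The equation for $F$ holds by (d).

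Choose $z,z'$ satisfying $\phi$ such that $w=\langle b,z\rangle=\langle b',z'\rangle$ is independent from $bb'dd'$ over $M'$. By (\ref{e-par}), $(z,z')\sim(b,b')\sim(d,d')$. So $w'=\langle d,z\rangle=\langle d',z'\rangle$ satisfies $\psi(w',d)\wedge\psi(w',d')$. Again by (\ref{e-par}), $w'$ is definable over $M$ from $w$ and $\langle b,d\rangle$. By (\ref{e-generic}), $\langle b,d\rangle\ind M'dd'$. Hence $w'\ind_{M'}dd'$, and $R(k_1,k_1')$ holds.

\medskip
By (1) and (2), the difference $F(k')-F(k)$, read in $[-\varepsilon,\varepsilon]$, attains a maximum on $R$. By (4), every $k_1\in K$ is the first entry of a pair $(k_1,k_1')\in R$ attaining it. By (3), $R(k_2,k_1')$ holds for all $k_2$ near $k_1$, and so $F(k_2)-F(k_1)\ge0$ for such $k_2$.

Thus $F$ has a local minimum at every point. Since $K$ has a countable basis, the range of $F$ is countable. It is a compact subgroup of $\BT$, so it is finite.
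\end{proof}

\section{The new class}\label{s-end}

\begin{proof}[Proof of Theorem \ref{t-FU}]
The group $\Gamma_{p_0}$ is nonzero, so it has a nonzero character. By Proposition \ref{p-finite}, it has a continuous homomorphism onto $\BF_\ell$ for some prime $\ell$. This gives locally constant functions $f,g,h$ from $K_A,K_B,K_{A+B}$ onto $\BF_\ell$, with $f+g=h$ on $Z_{P_1}$. They are given by formulas in a finite part of the variable, which we now call $x$. Let $p$ be the restriction of $p_0$ to $x$.

For some formula $\theta_0\in p$, the formula $\theta_0\wedge(f+g\ne h)$ forks over $M$. Let $L$ be its number from Lemma \ref{l-L}. Let $\bar p$ be the type of $3^{\ell^2}L$ independent realizations $x_j$ of $p$. By Remark \ref{r-copies}(i), some $\theta\in\bar p$ implies that $f+g=h$ fails at fewer than $L$ of the $x_j$.

Only finitely many sets are involved in the parameters of $f,g,h,\theta$. Choose $\xi\in\Omega$ above all the finite generators involved, and above all first occurrences in the pattern of the generators together with $A$ and $B$. For disjoint sets $s,t$ of free points above $\xi$, possibly empty, replace $A$ by $(A\cap\xi)\cup s$ and $B$ by $(B\cap\xi)\cup t$. This preserves the pattern. Write $f_s,g_t,h_{s+t}$ for the resulting functions. Then $\theta$ implies that the equation
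\begin{equation}\label{e-add}
f_s+g_t=h_{s+t}
\end{equation}
fails at fewer than $L$ of the $x_j$. By Remark \ref{r-copies}(ii), (\ref{e-add}) holds at every realization of $p$ that is independent from its parameters.

Put $F_s=f_s-f_\emptyset$. The instances of (\ref{e-add}) for pairs of disjoint unions of $s$ and $t$ give $F_{s+t}=F_s+F_t$.

For $s=A\setminus\xi$, the function $F_s$ is nonconstant on $K_s$. If $t\subseteq B\setminus\xi$ is infinite, then $F_t$ is nonconstant on $K_t$. Otherwise $F_{s+t}-F_s$ would be constant on non-forking types, whereas $M_s\ind M_{s+t}$ lets us vary $F_s$ while fixing $F_{s+t}$.

Choose disjoint infinite sets $s_i\subseteq B\setminus\xi$ for $i<\omega$. By truncation, the models $M_{s_i}$ are independent. For a finitely supported vector $w$ over $\BF_\ell=\{0,\dots,\ell-1\}$, put
$$s(w,k)=\bigcup\{s_i:w_i\ge k\},\qquad G_w=\sum_{k=1}^{\ell-1}F_{s(w,k)}.$$
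The functions $G_w$ are instances of one formula. On non-forking extensions of $p$ we have $G_w=\sum_iw_iF_{s_i}$. For $w\ne0$ this is nonconstant, by the independence theorem. By Remark \ref{r-copies}(ii), the formula
$$\theta(\bar x)\wedge\bigwedge_jG_w(x_j)\ne0,$$
together with $\bar p$, does not fork over $M$.

Apply Corollary \ref{c-uf}(ii) to VS$_\ell$. There are a $2$-dimensional subspace $W$ and a tuple $\bar x$ that satisfies this formula for all $w\in V\cap W$. Merge the sets $s_i$ into at most $\ell^2$ blocks, according to the restriction of the $i$-th coordinate functional to $W$. There are at most $3^{\ell^2}$ pairs of disjoint unions of blocks. So some $x_j$ satisfies (\ref{e-add}) for all of them. Then $w\mapsto G_w(x_j)$ is linear on $W$, and so it vanishes at some member of $V\cap W$. This is the desired contradiction.
\end{proof}

\begin{thm}\label{t-main}
There is a regular ultrafilter over $\omega_1$ that saturates every first order theory $S\lek T_\BT$, but does not saturate $T_\BT$.
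\end{thm}

\begin{proof}
There are at most $2^{\aleph_0}$ such theories $S$. Each is low, and by Theorem \ref{t-FU} its forking calculus passes FU. Apply Theorem \ref{t-uf} to FU and these calculi. The resulting ultrafilter saturates each $S$ by Corollary \ref{c-uf}(i). It does not saturate $T_\BT$, by Proposition \ref{p-T}(ii).
\end{proof}

\begin{cor}\label{c-main}
The metric theory $T_\BT$ is not $\lek$-equivalent to any first order theory. Moreover, $T_{rg}\lk T_\BT$, and every first order theory below $T_\BT$ is simple and low.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{t-main}, and the last was shown in Section \ref{s-sets}. The values of $\beta(x,\cdot)$ on linearly independent vectors can be prescribed approximately, so $T_\BT$ has the independence property and is unstable. By result E of [Ke22], $T_{rg}\lek T_\BT$. The inequality is strict by the first statement.
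\end{proof}

Theorem \ref{t-main} also shows that the ultrafilters saturating $T_\BT$ are not the ultrafilters saturating all members of any family of first order theories.

Lowness was essential in Section \ref{s-finite}, so our method leaves the following open.

\begin{question}
Suppose a metric theory lies above some first order theory that is not low. Must it be $\lek$-equivalent to a first order theory?
\end{question}

\begin{thebibliography}{dPKM06}
\bibitem[BS89]{BS89} A. Blass and S. Shelah, Ultrafilters with small generating sets, Israel J. Math. 65 (1989).
\bibitem[Bu99]{Bu99} S. Buechler, Lascar strong types in some simple theories, J. Symbolic Logic 64 (1999).
\bibitem[Ch26]{Ch26} A. Chernikov, A simple theory without elimination of hyperimaginaries, arXiv:2612.21280.
\bibitem[dPKM06]{dPKM06} T. de Piro, B. Kim and J. Millar, Constructing the hyperdefinable group from the group configuration, J. Math. Logic 6 (2006).
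\bibitem[FK91]{FK91} H. Furstenberg and Y. Katznelson, A density version of the Hales--Jewett theorem, J. Analyse Math. 57 (1991).
\bibitem[GLR72]{GLR72} R. Graham, K. Leeb and B. Rothschild, Ramsey's theorem for a class of categories, Advances in Math. 8 (1972).
\bibitem[GR71]{GR71} R. Graham and B. Rothschild, Ramsey's theorem for $n$-parameter sets, Trans. Amer. Math. Soc. 159 (1971).
\bibitem[Hr19]{Hr19} E. Hrushovski, Ax's theorem with an additive character, arXiv:1911.01096.
\bibitem[Ke67]{Ke67} H. J. Keisler, Ultraproducts which are not saturated, J. Symbolic Logic 32 (1967).
\bibitem[Ke22]{Ke22} H. J. Keisler, Using ultrapowers to compare continuous structures, arXiv:2206.06969.
\bibitem[Ki14]{Ki14} B. Kim, \emph{Simplicity Theory}, Oxford University Press, 2014.
\bibitem[MS13]{MS13} M. Malliaris and S. Shelah, A dividing line within simple unstable theories, Advances in Math. 249 (2013); arXiv:1208.2140.
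\bibitem[MS18]{MS18} M. Malliaris and S. Shelah, A separation theorem for simple theories, arXiv:1810.09604.
\bibitem[MS21]{MS21} M. Malliaris and S. Shelah, Keisler's order is not simple (and simple theories may not be either), Advances in Math. 392 (2021).
\bibitem[PSW98]{PSW98} A. Pillay, T. Scanlon and F. Wagner, Supersimple fields and division rings, Math. Res. Lett. 5 (1998).
\bibitem[Sh00]{Sh00} Z. Shami, Definability in low simple theories, J. Symbolic Logic 65 (2000).
\bibitem[Ul17]{Ul17} D. Ulrich, Low is a dividing line in Keisler's order, arXiv:1704.01537.
\end{thebibliography}

\end{document}
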